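# The Ringel duals of the blob algebras, and a Kazhdan–Lusztig equivalence in characteristic $p$

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In this paper we identify the Ringel dual of the blob algebra with a truncation of category $\mathcal O$ for the quantum affine algebra $U_v(\widehat{\mathfrak{sl}}_2)$. We do the same for the generalised blob algebras of every level $\ell$, using $U=U_v(\widehat{\mathfrak{sl}}_\ell)$. The ground field has arbitrary characteristic $p\ge0$.

The Ringel duals of the Temperley–Lieb algebras are quotients of $U_q\mathfrak{sl}_2$, and this explains the alcove geometry in their representation theory. The blob algebras $b_n$ [MS] and their generalisations [MW2] show a similar geometry [MW1, CGM], but came with no quantum group to explain it. Martin and Ryom-Hansen [MR] proved that $V^{\otimes 2n}$ is a full tilting module for $b_n$, and so obtained a Ringel dual $\mathcal B_n=\mathrm{End}_{b_n}(V^{\otimes 2n})$. They asked for a Lie theoretic description of $\mathcal B_n$, and expected it to resemble quantum affine $\mathfrak{sl}_2$.

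Much has been learned since. The indecomposable tilting modules are known for $\ell=2$, $p=0$ [HMP]. For generic $q$ there is a Schur–Weyl duality with Verma modules for $U_q\mathfrak{sl}_2$ [ILZ]. Over $\mathbb C$, cyclotomic Hecke algebras are linked to affine Lie algebras [RSVV]. Bowman, Cox and Hazi [BCH] related the regular blocks of generalised blob algebras to the Hecke category, as conjectured in [LP]. For $p=0$ this can be combined with [F2] to reach the classical affine category $\mathcal O$. For $p>0$ the substitutes for affine category $\mathcal O$ have been built combinatorially, from Soergel bimodules [EL].

We show that $U$ itself does the job in every characteristic. Its parameter $v$ stays generic, and the order $e$ of $q^2$ determines the *level* at which $U$ acts. The main results are as follows.

- The modules of the Ringel dual of $b_n$ form an explicit Serre subcategory of $\mathcal O$ for $U$ at level $-e-\ell$, singular blocks included. There is a corresponding double centraliser property (Theorem 2).
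- Although $v$ is generic, the Kazhdan–Lusztig multiplicity formula for $U$ holds with $p$-Kazhdan–Lusztig polynomials in place of the ordinary ones (Corollary 3).
- The Kazhdan–Lusztig equivalence [KL] has a modular version. In particular, for every $p$, the polynomial representations of $GL_\ell$ of a given degree form a category of $U$-modules of level $-1-\ell$ (Theorem 3).

The method is to deform both sides and compare each with one category of lattices. Sections 2 and 3 follow the strategy Fiebig used for Kac–Moody algebras over $\mathbb C$ [F2]. What changes in characteristic $p$ is that distinct affine roots can become proportional, whereas their multiplicative versions, which govern $U$, stay coprime. Our comparison functor uses the Whittaker character of Sevostyanov and Etingof [Se, Et]. The functors of Section 4 are of a kind familiar from [CR, BSW].

### 1.1 Preliminaries

Fix $\ell\ge2$, $e\ge1$, and a field $k$ containing an element $v$ transcendental over the prime field. Any field can be extended to such a $k$, and this does not affect the representation theory of the split algebras considered here.

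Write $\beta=(i,j,r)$ for the real root $\epsilon_i-\epsilon_j+r\delta$ of $\widehat{\mathfrak{sl}}_\ell$. It is positive if $r>0$, or if $r=0$ and $i<j$. For $a\in\mathbb Z^\ell$ put $|a|=\sum a_i$ and
$$\beta(a)=a_i-a_j+re,\qquad s_\beta a=a-\beta(a)(\epsilon_i-\epsilon_j).$$
The $s_\beta$ generate the affine Weyl group $W$. The Bruhat order is generated by $a\prec s_\beta a$, for $\beta$ positive and $\beta(a)>0$. Its minimal elements form the closed alcove $a_1\ge\dots\ge a_\ell\ge a_1-e$. An *ideal* is a finite set closed under going down in this order.

For $\kappa$ in the closed alcove, the set
$$\Lambda_n(\kappa)=\{a\in\mathbb Z^\ell \mid a_i\ge\kappa_i \text{ for all } i,\ |a|=|\kappa|+n\}$$
is an ideal. Indeed, if $a$ lies in it, $\beta$ is positive and $\beta(a)<0$, then the new entries of $s_\beta a$ are $a_j-re>a_i\ge\kappa_i$ and $a_i+re\ge\kappa_i+re\ge\kappa_j$.

Let $R=k[[u_0,u_1,\dots,u_\ell]]$, with fraction field $K$. Put
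$$z_\beta=(1+u_j)(1+u_i)^{-1}(1+u_0)^r,\qquad \pi_\beta=z_\beta-1 .$$
The map $\beta\mapsto z_\beta$ extends to a homomorphism on the root lattice. In every characteristic, the $\pi_\beta$ for positive real $\beta$ are pairwise non-associate primes of $R$.

Whenever blob algebras are discussed, we assume that $\xi=q^2\in k$ has order $e>\ell$ and that $\kappa$ lies in the *open* alcove. We then write $\Lambda_n=\Lambda_n(\kappa)$. Let $\boldsymbol\xi\in R$ be the lift of $\xi$ with $\boldsymbol\xi^e=1+u_0$, and set $x_i(a)=(1+u_i)\boldsymbol\xi^{a_i}$.

Let $H_n$ be the Ariki–Koike algebra over $R$. It has braid generators $g_1,\dots,g_{n-1}$ and commuting Jucys–Murphy elements $X_1,\dots,X_n$, with
$$(g_j-\boldsymbol\xi)(g_j+1)=0,\qquad g_jX_jg_j=\boldsymbol\xi X_{j+1},\qquad \prod_i\bigl(X_1-x_i(\kappa)\bigr)=0 .$$
It is split semisimple over $K$. For $a\in\Lambda_n$, let $S^a$ be the simple $K\otimes H_n$-module whose multipartition has a single row of length $a_i-\kappa_i$ in component $i$. Define $b_n^R$ to be the image of $H_n$ in $\prod_a\mathrm{End}_K(S^a)$, and put $b_n=k\otimes_R b_n^R$.

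Any $R$-free quotient of $H_n$ whose simple modules over $K$ are the $S^a$ equals $b_n^R$. This identifies $b_n$ with the familiar algebras.

- For $\ell=2$ it is the blob algebra with $m=\kappa_1-\kappa_2$, since that algebra has a diagram basis. Our assumptions are then those of [MR, §4], with $q$ a root of unity and $m$ an integer.
- If no two $\kappa_i$ differ by $\pm1$ modulo $e$, it is the generalised blob algebra of [MW2, LP], since that algebra has dimension $\sum_a(\dim S^a)^2$ [Bo, LR].

## 2 The lattice categories

Consider a free $R$-module $N$ of finite rank with a decomposition $K\otimes N=\bigoplus_{a\in\mathbb Z^\ell}N_K^a$. Let $R(a)$ be the one of rank one and weight $a$. Morphisms must respect the decompositions. For a set $I$ of weights, let $N_I$ be the intersection of $N$ with $\bigoplus_{a\in I}N_K^a$, and let $N^I$ be the projection of $N$ to this subspace.

"Locally" will mean over $R_{\mathfrak p}$, for each prime $\mathfrak p$ of height one. A free $R$-module is the intersection of its localisations, so morphisms are determined locally.

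We call $N$ a *lattice* if each $N_{\mathfrak p}$ is a direct sum of modules $R(a)_{\mathfrak p}$ and, when $\mathfrak p=(\pi_\beta)$, of modules
$$C_\beta(a)=\{(x,y)\in R(a)_{\mathfrak p}\oplus R(s_\beta a)_{\mathfrak p}\mid x\equiv y \bmod \pi_\beta\},\qquad \beta(a)\ne0 .$$
Equivalently, $N_{\mathfrak p}$ is stable under all functions $\phi:\mathbb Z^\ell\to R_{\mathfrak p}$, subject to $\phi(a)\equiv\phi(s_\beta a)$ modulo $\pi_\beta$ when $\mathfrak p=(\pi_\beta)$.

A short exact sequence of lattices is *$\pm$exact* if it stays exact under $N\mapsto (N_a)_{(\pi_\beta)}$ whenever $\beta$ is positive and $\pm\beta(a)>0$. For either sign these sequences make the lattices into an exact category. Let $\mathcal L_\pm$ be the extension closure of the $R(a)$ in it.

At the prime $(\pi_\beta)$, the weights $a$ and $s_\beta a$ span a direct summand $N'$ of $N$, and $N'/N_a=N^{s_\beta a}$. The dual of $N^{s_\beta a}$ is $(N^*)_{s_\beta a}$. Hence $N\mapsto N^*=\mathrm{Hom}_R(N,R)$ is an exact anti-equivalence between $\mathcal L_+$ and $\mathcal L_-$.

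**Lemma 1.** *An exact sequence of lattices $0\to R(a)\to N\to L\to0$ splits if it splits locally and $L^a$ is free.*

*Proof:* The kernel of the surjection $N^a\to L^a$ contains $R(a)$ and agrees with it locally, so it equals $R(a)$. As $L^a$ is free, there is a retraction $N^a\to R(a)$. Compose it with $N\to N^a$. $\square$

## 3 The quantum affine category $\mathcal O$

Let $U$ and its modified form $\dot U$ be obtained from Lusztig's integral forms [Lu] by base change to $k$. All non-zero quantum integers are invertible in $k$, so $U^+$ and $U^-$ are generated by the $E_i$ and the $F_i$.

A *deformed module* is an $R$-module graded by integral weights, with actions of $U^+$ and $U^-$ such that, on the weight space $\lambda$,
$$[E_i,F_j]=\delta_{ij}\,\frac{z_{\alpha_i}v^{(\lambda,\alpha_i)}-v^{-(\lambda,\alpha_i)}}{v-v^{-1}} .$$
This is the usual deformation, with $K_i$ acting by $z_{\alpha_i}^{1/2}v^{(\lambda,\alpha_i)}$ and with $E_i$ rescaled to remove the square root. Base change to $k$ gives ordinary $U$-modules.

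Choose weights $\lambda_\pm(a)$ with
$$(\lambda_\pm(a)+\rho,\beta)=\pm\beta(a),\qquad \lambda_\pm(wa)=w\cdot\lambda_\pm(a).$$
They have level $\pm e-\ell$, and every integral weight of that level occurs, up to a multiple of $\delta$. We work with one value of $|a|$ at a time, so that $\lambda_\pm$ is injective.

Write $M_\pm(a)$, $\nabla_\pm(a)$ and $L_\pm(a)$ for the Verma, dual Verma and simple modules. Let $\mathcal O_\pm$ be the sum of the blocks of category $\mathcal O$ over $k$ containing them. Let $\mathcal F_\pm$ be the category of deformed modules with a finite filtration by the $M_\pm(a)$.

### 3.1 Singular vectors

Put $\mathsf p(\gamma)=\dim U^-_{-\gamma}$. This is Kostant's partition function.

**Proposition 1.** *Let $\lambda=\lambda_\pm(a)$ and $n_\beta=(\lambda+\rho,\beta)$. Up to a unit of $R$, the contravariant form on $M(\lambda)_{\lambda-\gamma}$ has determinant*
$$\prod_\beta\pi_\beta^{\,\mathsf p(\gamma-n_\beta\beta)},$$
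*where $\beta$ runs over the positive real roots with $n_\beta>0$. Moreover $U^-$ is a domain.*

*Proof:* In the canonical basis, the determinant is a polynomial in the $z_{\alpha_i}$ over the ring $\mathbb Z[v^{\pm1}][(1-v^{2s})^{-1},\,s\ge1]$, which maps to $k$. Over $\mathbb Q(v)$, the quantum Shapovalov formula [Jo, §4.1] expresses it as a constant $c_\gamma$ times
$$\prod_{\beta>0}\ \prod_{n\ge1}\bigl(1-z_\beta\,v^{2(\lambda+\rho,\beta)-n(\beta,\beta)}\bigr)^{\mathrm{mult}(\beta)\,\mathsf p(\gamma-n\beta)} .$$

To find $c_\gamma$, set all $z_{\alpha_i}=0$. Then $E_i$ acts as a unit times Lusztig's twisted derivation $r_i$. So $c_\gamma$ is a unit times the Gram determinant of Lusztig's form on the canonical basis. That determinant lies in $1+v^{-1}\mathbb Z[[v^{-1}]]$ [Lu, §14.2], so it is non-zero in $k$.

Since $v$ is not a root of unity and $(\lambda+\rho,\delta)\neq0$, each factor is a unit of $R$ unless $\beta$ is real and $n=n_\beta$. In that case it is $-\pi_\beta$.

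We have also shown that Lusztig's form is non-degenerate over $k$. So only scalars are killed by all the $r_i$. Let $x,y\in U^-$ be non-zero and homogeneous, and let $s,t$ be maximal with $r_i^sx\ne0$ and $r_i^ty\neq0$. Then $r_i^{s+t}(xy)$ is a non-zero multiple of $r_i^s(x)\,r_i^t(y)$. Choosing $i$ with $s+t>0$ and using induction on the degree gives $xy\ne0$. $\square$

The next two facts follow from Proposition 1 and the triangular decomposition by the standard arguments of [KK, DGK, F1]. For the first, apply Jantzen's sum formula along a curve in $\mathrm{Spec}\,R$ lying in none of the divisors $\pi_\beta=0$. For the second, take summands of the modules representing weight space functors.

**(O1)** Over $k$, the composition factors $L_+(c)$ of $M_+(a)$ have $c\succeq a$. The composition factors $L_-(c)$ of $M_-(a)$ have $c\preceq a$.

**(O2)** Given a finite set $\Omega$ of labels, truncate the deformed category $\mathcal O$ by a bound on weights which admits the $M_\pm(a)$, $a\in\Omega$.

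- The truncated category has enough projectives. They have Verma flags, satisfy BGG reciprocity, and remain projective under base change.
- For such a projective $P$ and $a\in\Omega$, the module $\mathrm{Hom}(P,M_\pm(a))$ is free and commutes with base change.
- A module with a Verma flag labelled by $\Omega$ is a quotient of a projective in $\mathcal F_\pm$, with kernel in $\mathcal F_\pm$.

For the sign $+$ no truncation is needed. We write $P_+(a)$ for the projective cover of $L_+(a)$.

**Lemma 2.** *Work over $k$, and let $\mathbf v_\lambda$ generate $M(\lambda)$, where $\lambda=\lambda_\pm(a)$. Let $\theta\mathbf v_\lambda$ be a non-zero singular weight vector, with $\theta\in U^-$. Then $\theta$ is determined up to a scalar by its weight. There is a monomial $\mathsf m$ in the $F_i$ such that $\mathsf m\theta$ or $\theta\mathsf m$ is a non-zero multiple of a monomial.*

*Proof:* First take the sign $-$. If $x$ is singular of weight $\nu$ and $n=(\nu+\rho,\alpha_i)>0$, then $F_i^nx$ is singular of weight $s_i\cdot\nu$. By (O1), repeating this step leads to the antidominant weight $\lambda_0$ in $W\cdot\lambda$. So there are monomials $\mathsf m,\mathsf m'$, depending only on the weights, for which $\mathsf m\theta\mathbf v_\lambda$ and $\mathsf m'\mathbf v_\lambda$ are singular of weight $\lambda_0$. Both are non-zero, as $U^-$ is a domain.

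Suppose they are independent. Since $M(\lambda_0)$ is simple, $M(\lambda)$ then contains $M(\lambda_0)^{\oplus2}$. With $\gamma=\lambda-\lambda_0$ this gives $\mathsf p(\eta+\gamma)\ge2\,\mathsf p(\eta)$ for all $\eta$, and so $\mathsf p(s\gamma)\ge2^s$. But $\mathsf p$ grows subexponentially, because the number of affine roots of a given height, counted with multiplicity, is bounded. Hence $\mathsf m\theta$ is a multiple of $\mathsf m'$, and both assertions follow.

For the sign $+$, let $\nu$ be the weight of $\theta\mathbf v_\lambda$. We have
$$E_iF_{j_1}\cdots F_{j_s}\mathbf v_\lambda=\sum_{t:\,j_t=i}\bigl[(\lambda-\alpha_{j_{t+1}}-\dots-\alpha_{j_s},\alpha_i)\bigr]\,F_{j_1}\cdots\widehat{F_{j_t}}\cdots F_{j_s}\mathbf v_\lambda .$$
Reversing the word and replacing $\lambda$ by $-\nu-2\rho$ negates every coefficient. So the reverse of $\theta$ gives a singular vector in $M(-\nu-2\rho)$, to which the first case applies. $\square$

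### 3.2 Homological considerations

Let $\mathbb T$ be the quantum torus over $k$ with invertible generators $y_i$ and relations $y_iy_j=v^{(\alpha_i,\alpha_j)}y_jy_i$ for $i<j$. The $y_i$ satisfy the quantum Serre relations, because $\sum_s(-1)^sv^{\pm s(N-1)}{N\brack s}=0$ for $N\geq 1$. So $F_i\mapsto y_i$ defines a homomorphism $U^-\to\mathbb T$.

For a deformed module $M$, the module $\mathbb T\otimes_{U^-}M$ is graded by weights. Choose one weight in each coset of the root lattice, and let $\mathbb VM$ be the sum of the corresponding graded pieces. Verma modules are free over $U^-$, so $\mathbb V$ is exact on $\mathcal F_\pm$ and takes $M_\pm(a)$ to a free module of rank one. Over $K$, every $M\in\mathcal F_\pm$ is a direct sum of simple Verma modules. Its isotypic components decompose $K\otimes\mathbb VM$, and then $\mathbb VM_\pm(a)\cong R(a)$.

**Proposition 2.** *Let $P$ be as in (O2) and let $a\in\Omega$. The natural map $\mathbb VP\to\mathrm{Hom}(P,M_\pm(a))^*$ is onto. In particular $(\mathbb VP)^a$ is free.*

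*Proof:* By (O2) and Nakayama's lemma, it suffices to show that $\mathbb V\phi\ne0$ for every non-zero map $\phi:P\to M_\pm(a)$ over $k$. The image of $\phi$ contains a singular vector $\theta\mathbf v_\lambda$. Monomials are units in $\mathbb T$, so Lemma 2 shows that $\theta$ has non-zero image in $\mathbb T$. That image is homogeneous, hence invertible, and so $\mathbb T\otimes\phi$ is onto.

Working over $K$, we see that the kernel of the natural map is the kernel of $\mathbb VP\to(\mathbb VP)^a$. This gives the last statement. $\square$

**Theorem 1.** *For each fixed value of $|a|$, the functor $\mathbb V$ is an equivalence of exact categories $\mathcal F_\pm\to\mathcal L_\pm$.*

*Proof:* We drop the sign from the notation, and first work over $R_{\mathfrak p}$ with $\mathfrak p$ of height one. For $c\ne a$ we have
$$\mathrm{Ext}^1(M(c),M(a))\cong\mathrm{Hom}(M(c),\nabla(a)/M(a)).$$
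By Proposition 1, the quotient $\nabla(a)/M(a)$ vanishes unless $\mathfrak p=(\pi_\beta)$ with $\beta$ positive and $\pm\beta(a)>0$. In that case the lengths of its weight spaces give the character of $M(s_\beta a)$. Over the residue field $M(s_\beta a)$ is simple, again by Proposition 1, so the quotient is this simple module.

Thus the only extensions between Verma modules are
$$0\to M(a)\xrightarrow{\ \iota\ }Q\to M(c)\to0,\qquad c=s_\beta a,\quad \pm\beta(a)>0,$$
and they are classified by the residue field. By diagonalising matrices of extension classes, every module with a Verma flag is a direct sum of Verma modules and non-split modules $Q$.

Multiplication by $\pi_\beta$ on $M(a)$ extends to a generator $\phi$ of $\mathrm{Hom}(Q,M(a))$. Since $Q$ is a summand of the localisation of a projective from (O2), Proposition 2 shows that $\mathbb V\phi$ is onto. So $\mathbb VQ$ embeds in $R(a)\oplus R(c)$, maps onto both summands, and meets $R(a)$ in $\pi_\beta R(a)$. Therefore $\mathbb VQ\cong C_\beta(a)$.

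The morphisms between $R(a)$, $R(c)$ and $C_\beta(a)$ are generated by the two projections from $C_\beta(a)$ and the two inclusions into it. These come from $\phi$, from $Q\to M(c)$, from $\iota$, and from the map $M(c)\to Q$ induced by $\pi_\beta-\iota\phi$. So $\mathbb V$ is locally an equivalence onto all lattices. The indecomposable local projectives are the $Q$, the $M(a)$ as above, and the Verma modules involved in no extension. Hence exact sequences correspond locally to $\pm$exact ones.

It follows that $\mathbb V:\mathcal F\to\mathcal L$ is well defined, exact and fully faithful. It remains to show that every $\pm$exact sequence
$$0\to\mathbb VM'\to N\to\mathbb VM''\to0$$
comes from $\mathcal F$. Let $\Omega$ contain the labels of $M'$ and $M''$, and choose $0\to M_1\to P\to M''\to0$ as in (O2).

For $a\in\Omega$, any $\pm$exact extension of $\mathbb VP$ by $R(a)$ splits locally, because $P$ stays projective. By Proposition 2 and Lemma 1 it splits. Hence $\mathrm{Ext}^1(\mathbb VP,\mathbb VM')=0$. So $N$ is the push-out of $\mathbb VP$ along a map $\mathbb VM_1\to\mathbb VM'$. This map comes from a map $M_1\to M'$, and $\mathbb V$ takes the corresponding push-out to $N$. $\square$

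For an ideal $\Omega$, let $\mathcal O_-(\Omega)$ be the Serre subcategory of $\mathcal O_-$ generated by the $L_-(a)$ with $a\in\Omega$. By (O1) and (O2) it is a highest weight category, with standard objects $M_-(a)$. We obtain an analogue for $U$ of the Arkhipov–Soergel duality [So].

**Corollary 1.** *Over $k$ there is an exact anti-equivalence $D$ between the modules with a Verma flag labelled by $\Omega$ in $\mathcal O_+$ and those in $\mathcal O_-$. It takes $M_+(a)$ to $M_-(a)$, and $P_+(a)$ to the indecomposable tilting object of $\mathcal O_-(\Omega)$ labelled by $a$.*

*Proof:* Over $R$, use Theorem 1 and the duality $N\mapsto N^*$. This takes $\bigoplus_{a\in\Omega}P_+(a)$ to a module $T$ with a Verma flag and with $\mathrm{Ext}^1(M_-(a),T)=0$ for all $a\in\Omega$. So $T$ is full tilting. Tilting modules and Ringel duals of split highest weight categories commute with base change [Ro, §4.1], and Ringel duality over $k$ gives $D$. $\square$

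**Corollary 2.** *Take two points of the closed alcoves, for possibly different values of $e$, with the same stabiliser in $W$. The corresponding blocks of $\mathcal O_\pm$, truncated to corresponding ideals, are equivalent by a functor that preserves labels.*

*Proof:* The elements $\pi_\beta$ do not depend on $e$, and the signs of the $\beta(wa)$ depend only on $w$ and the stabiliser. So the lattice categories coincide. By Theorem 1 the endomorphism algebras of the projectives coincide too. $\square$

## 4 The blob case

We now find $b_n^R$ inside $\mathcal L_+$. Let $Z$ be the polynomial ring over $R$ on the coefficients of a monic polynomial $f(Y)$ of degree $\ell$. Let $Z$ act in weight $a$ through $f\mapsto\prod_i(Y-x_i(a))$. These characters of $Z$ are distinct.

For $\beta=(i,j,r)$ we have
$$x_j(s_\beta a)=z_\beta\,x_i(a),\qquad x_i(s_\beta a)=z_\beta^{-1}x_j(a).\tag{1}$$
So $Z$ preserves every lattice, and the lattices form a full subcategory of $Z$-modules. Note also that $x_i(a)-x_j(a)$ is a unit unless some $\beta=(i,j,r)$ vanishes at $a$. In that case it is a unit times $\pi_\beta$.

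Put $Z'=Z[X]/(f(X))$, and write $f(Y)=(Y-X)\bar f(Y)$ over $Z'$. Let $s:Z\to Z'$ be the inclusion, and let $t:Z\to Z'$ send $f$ to $(Y-\boldsymbol\xi X)\bar f(Y)$. Over either copy of $Z$, the ring $Z'$ is obtained by adjoining a root of a monic polynomial of degree $\ell$. So it is a Frobenius extension of both. Define
$$\mathsf FN=Z'\otimes_sN,\qquad \mathsf EN=Z'\otimes_tN,$$
with $Z$ acting through $t$ and $s$ respectively. These functors are exact and biadjoint, and multiplication by $X$ is an endomorphism of each.

The module $\mathsf FR(a)=R[X]/\prod_i(X-x_i(a))$ has weight $a+\epsilon_i$ at $X=x_i(a)$. Likewise $\mathsf ER(a)$ has weight $a-\epsilon_i$ at $X=x_i(a-\epsilon_i)$.

**Lemma 3.** *The functors $\mathsf E$ and $\mathsf F$ are exact endofunctors of $\mathcal L_+$. If no positive root $(i,j,r)$ with first index $i$ vanishes at $a$, then $\mathsf FR(a)\to R(a+\epsilon_i)$ is an admissible epimorphism in $\mathcal L_+$.*

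*Proof:* Locally, $\mathsf FR(a)$ is the direct sum of the $R(a+\epsilon_i)$, with one exception. If $\mathfrak p=(\pi_\beta)$ and $\beta=(i,j,r)$ vanishes at $a$, then the summands $i$ and $j$ are replaced by $C_\beta(a+\epsilon_i)$.

By (1), $f$ splits over the ring $C_\beta(a)$, and the differences of its roots are units. So $\mathsf FC_\beta(a)$ is a sum of $\ell$ copies of $C_\beta(a)$, with weights $a+\epsilon_i$ and $s_\beta(a+\epsilon_i)$. If these two weights coincide, the copy is $R(a+\epsilon_i)^2$. The same holds for $\mathsf E$. Thus both functors preserve lattices.

Suppose $\beta(a)>0$. At $(\pi_\beta)$, both $\mathsf ER(a)$ and $\mathsf FR(a)$ are sums of modules $R(c)$ with $\beta(c)\ge0$. Now $N_a=\mathrm{Hom}(R(a),N)$, and $N_c$ is locally a natural direct summand of $N$ when $\beta(c)=0$. So, by adjunction, both functors preserve $+$exact sequences.

The projection $\mathsf FR(a)\to R(a+\epsilon_i)$ fails to split at $(\pi_\beta)$ only if $\beta(a)=0$ and $\beta$ involves $i$. Under the stated hypothesis such a positive root has the form $(j,i,r)$, so $\beta(a+\epsilon_i)=-1$. The sequence is therefore $+$exact. Its kernel is $R[X]/\prod_{j\ne i}(X-x_j(a))$.

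If a positive root $(i,j,r)$ vanishes at $a$, then $(a_i,i)<(a_j,j)$ lexicographically. So we can remove the indices one at a time in decreasing order of $(a_i,i)$. This shows that $\mathsf FR(a)$ and the kernel lie in $\mathcal L_+$. For $\mathsf ER(a)$ use the increasing order. $\square$

Put $P_n=\mathsf F^nR(\kappa)$. Since $\kappa$ is minimal, $M_+(\kappa)$ is projective. So $P_n$ and $\mathsf EP_n$ are projective in $\mathcal L_+$, by Lemma 3 and adjunction. Explicitly,
$$P_n=R[X_1,\dots,X_n]/\bigl(f_1(X_1),\dots,f_n(X_n)\bigr),$$
where $f_1(Y)=\prod_i(Y-x_i(\kappa))$ and $f_{j+1}(Y)=f_j(Y)(Y-\boldsymbol\xi X_j)/(Y-X_j)$.

**Example 1.** Take $\ell=2$, $e=3$ and $\kappa=(1,0)$. Then $P_1=R(2,0)\oplus R(1,1)$. The weight $(1,1)$ lies on a wall, so $\mathsf FR(1,1)$ is a non-split extension of $R(1,2)$ by $R(2,1)$. Thus $P_2=R(3,0)\oplus R(2,1)\oplus\mathsf FR(1,1)$. Its endomorphism algebra has rank $6=\dim b_2$.

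To obtain the Hecke action, let $\partial\phi=(\phi-\tau\phi)/(X_1-X_2)$, where $\tau$ swaps $X_1$ and $X_2$. Consider the Demazure–Lusztig operator
$$g=\boldsymbol\xi+(X_2-\boldsymbol\xi X_1)\,\partial=\frac{(\boldsymbol\xi-1)X_2}{X_2-X_1}+\frac{X_2-\boldsymbol\xi X_1}{X_2-X_1}\,\tau .\tag{2}$$
With $\partial f=\partial(f(X_1))$, we have $\mathsf F^2Z=Z[X_1,X_2]/I$, where $I=(f(X_1),\,(X_2-\boldsymbol\xi X_1)\partial f)$.

The ideal $I_0=(f(X_1),\partial f)$ is generated by the symmetric polynomials $\partial f$ and $f(X_1)-X_1\partial f$, so $\partial$ preserves it. Since $(X_2-\boldsymbol\xi X_1)I_0\subseteq I\subseteq I_0$, the operator $g$ preserves $I$. Both actions of $Z$ are by symmetric polynomials, so $g$ is an endomorphism of the functor $\mathsf F^2$.

In this way the polynomial representation of the affine Hecke algebra descends to a homomorphism $H_n\to\mathrm{End}(P_n)$. The weight $a$ part of $K\otimes P_n$ has a basis of eigenvectors for the $X_j$, indexed by the paths from $\kappa$ to $a$ with steps $\epsilon_i$. The eigenvalues identify it with $S^a$. So the image of $H_n$ is $b_n^R$.

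### 4.1 Fullness

**Proposition 3.** *For each $a\in\Lambda_n$ there is an admissible epimorphism $P_n\to R(a)$ in $\mathcal L_+$. Hence the indecomposable summands of $P_n$ are exactly the $\mathbb VP_+(a)$ with $a\in\Lambda_n$.*

*Proof:* Let $n>0$ and $I=\{i\mid a_i>\kappa_i\}$. By Lemma 3 and induction, it suffices to find $i\in I$ such that no positive root $(i,j,r)$ vanishes at $a-\epsilon_i$.

If such a root does vanish there, then $a_j=a_i-1+re\ge\kappa_i+re>\kappa_j$. So $j\in I$ and $a_j\equiv a_i-1$ modulo $e$. If this happened for every $i\in I$, then $I$ would contain a cycle of length divisible by $e$. That is impossible, since $e>\ell$.

No other summands occur, because all weights of $P_n$ lie in $\Lambda_n$. $\square$

### 4.2 The main induction

Let $\varepsilon:\mathsf{FE}\to1$ be the counit of the adjunction $(\mathsf F,\mathsf E)$. Let $\sigma:\mathsf{FE}\to\mathsf{EF}$ be adjoint to the composite
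$$\mathsf{FFE}\xrightarrow{\ g\ }\mathsf{FFE}\xrightarrow{\ \mathsf F\varepsilon\ }\mathsf F .$$

**Lemma 4.** *The map $\sigma$ is an isomorphism.*

*Proof:* Grade $Z$ and $Z'$ so that $X$ and the roots of $f$ have degree one, and normalise the grading on $\mathsf E$ so that $\varepsilon$ has degree zero. Then $\sigma$ is a map of degree zero between graded free right $Z$-modules of the same graded rank. So $\det\sigma\in R$.

It therefore suffices to show that $\sigma$ is invertible on the $Z$-module $L=k(x_1,\dots,x_\ell)$, where the $x_i$ are indeterminates and $f$ acts as $\prod(Y-x_i)$. Now $\mathsf{FE}L$ is a sum of lines "remove $j$, then add $i$". Similarly $\mathsf{EF}L$ is a sum of lines "add $i$, then remove $j$".

For $i\neq j$, the map $\sigma$ takes the line $(i,j)$ to the line $(i,j)$. It does so by the coefficient of $\tau$ in (2), which is non-zero. On the lines with $i=j$, its matrix is given by the other coefficient in (2), evaluated at $X_1=\xi^{-1}x_j$ and $X_2=x_{j'}$:
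$$\left(\frac{(\xi-1)\,x_{j'}}{x_{j'}-\xi^{-1}x_j}\right)_{j,j'} .$$
This is a Cauchy matrix with rescaled columns, and it is invertible because $\xi\ne1$. $\square$

**Proposition 4.** *We have $b_n^R=\mathrm{End}(P_n)$.*

*Proof:* Put $B_n=\mathrm{End}(P_n)$. We show by induction that $H_n\to B_n$ is onto. This is clear for $n\le1$, since $P_1=\bigoplus_jR(\kappa+\epsilon_j)$.

We will use the following observation. Let $N\in\mathcal L_+$ be projective, let $I$ be an ideal, and let $I'$ be its complement. By Theorem 1 and (O1), the sequence $0\to N_I\to N\to N^{I'}\to0$ is exact in $\mathcal L_+$. Hence $\mathrm{End}(N)\to\mathrm{End}(N^{I'})$ is onto, with kernel $\mathrm{Hom}(N,N_I)$.

Let $n\geq 1$ and $Q=\mathsf EP_n$. The weights of $Q$ lie in the disjoint union of $\Lambda_{n-1}$ and the sets
$$\Theta_j=\{a-\epsilon_j\mid a\in\Lambda_n,\ a_j=\kappa_j\},\qquad 1\le j\le\ell .$$
Write $\Theta=\bigcup_j\Theta_j$. By the observation and Proposition 3, the kernel of $\mathrm{End}(Q)\to\mathrm{End}(Q^\Theta)$ is spanned by maps that factor through $P_{n-1}$.

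On the weights in $\Theta_j$, the endomorphism $X$ of $Q$ acts by the scalar $x_j(\kappa-\epsilon_j)$. These $\ell$ scalars are distinct in $k$. So $Q^\Theta=\bigoplus_jQ^{\Theta_j}$, and the projections are polynomials in $X$.

Since $X$ is a scalar on $Q^{\Theta_j}$, this module is the image of $1\otimes P_n$. It is therefore $P_n^{I_j'}$ with its weights shifted by $-\epsilon_j$, where $I_j=\Lambda_{n-1}(\kappa+\epsilon_j)$. The set $I_j$ is an ideal, because $\kappa+\epsilon_j$ lies in the closed alcove. By the observation, $B_n$ maps onto $\mathrm{End}(Q^{\Theta_j})$.

We conclude that $\mathrm{End}(Q)$ is spanned by two kinds of maps: those factoring through $P_{n-1}$, and the maps $X^r\,\mathsf E(x)$ with $x\in B_n$.

The two adjunctions and Lemma 4 give a linear isomorphism
$$\Phi:\ \mathrm{End}(\mathsf EP_n)\cong\mathrm{Hom}(P_n,\mathsf{FE}P_n)\xrightarrow{\ \sigma\ }\mathrm{Hom}(P_n,\mathsf{EF}P_n)\cong B_{n+1}.$$
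Take $\phi:Q\to P_{n-1}$ and $\psi:P_{n-1}\to Q$, and let $\phi',\psi'\in B_n$ be their adjoints. Naturality of $g$ gives
$$\Phi(\psi\phi)=\mathsf F(\psi')\,g_n\,\mathsf F(\phi').$$
Similarly $\Phi(X^r\mathsf E(x))=\Phi(X^r)\,\mathsf F(x)$, and $\Phi(X^r)$ comes from an endomorphism of the $Z$-bimodule $Z'$. Over $K$, the subrings $s(Z)$ and $t(Z)$ generate $Z'$. So this endomorphism is multiplication by an element of $Z'$, which acts on $P_{n+1}$ as a polynomial in $X_1,\dots,X_{n+1}$.

Thus $B_{n+1}$ is generated by $\mathsf F(B_n)$, $g_n$ and the $X_j$. $\square$

### 4.3 The Ringel dual

From now on everything is over $k$. Let $P$ be the reduction of $\mathbb V^{-1}P_n$, and put $T=DP$.

**Theorem 2.**

1. *The module $P$ is projective in $\mathcal O_+$, and $\mathrm{End}_U(P)\cong b_n$. The algebra $b_n$ is quasihereditary, with standard modules $\Delta(a)=\mathrm{Hom}(P,M_+(a))$. For $a,c\in\Lambda_n$,*
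$$[\Delta(a):L(c)]=[M_+(a):L_+(c)] .$$
2. *The module $T$ is a full tilting object of $\mathcal O_-(\Lambda_n)$, and $\mathrm{End}_U(T)\cong b_n$. Hence any Ringel dual of $b_n$ has module category $\mathcal O_-(\Lambda_n)$. In particular, for $\ell=2$,*
$$\mathrm{End}_{b_n}(V^{\otimes2n})\text{-mod}\ \simeq\ \mathcal O_-(\Lambda_n),$$
*a category of $U_v(\widehat{\mathfrak{sl}}_2)$-modules of level $-e-2$.*
3. *Put $\mathbb 1=\sum_{a\in\Lambda_n}1_{\lambda_-(a)}\in\dot U$. Then $\mathbb 1T$ is a full tilting $b_n$-module. The algebras $b_n$ and $\mathbb 1\dot U\mathbb 1$ each map onto the centraliser of the other on $\mathbb 1T$.*

*Proof:* The anti-involution fixing the generators identifies $b_n$ with its opposite, and gives a duality fixing the simple modules. An algebra with such a duality has at most one quasihereditary structure [Co]. So the structure obtained here is the usual one.

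Part 1 follows from Theorem 1, Propositions 3 and 4, and (O2). Part 2 then follows from Corollary 1, since Ringel duality is an involution. For $\ell=2$ we use that $V^{\otimes 2n}$ is full tilting [MR].

For part 3, the functor $M\mapsto\mathbb 1M$ is exact on $\mathcal O_-(\Lambda_n)$ and kills no simple object. It is therefore represented by a projective generator $G$, and $G$ is generated by the universal element of $\mathbb 1G$. Hence $\mathbb 1\dot U\mathbb 1$ maps onto $\mathrm{End}(G)^{\rm op}$. Finally, $\mathbb 1T=\mathrm{Hom}(G,T)$ is the bimodule that implements Ringel duality. It is full tilting on both sides and has the double centraliser property. $\square$

Let ${}^ph_{y,x}$ denote the $p$-Kazhdan–Lusztig polynomials of $W$, as in [BCH].

**Corollary 3.** *For every dominant integral weight $\lambda$ of $U$ and all $x,y\in W$,*
$$[M(y\cdot\lambda):L(x\cdot\lambda)]={}^ph_{y,x}(1).$$

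*Proof:* By Corollary 2 we may replace $\lambda$ by $\lambda_+(\kappa)$, for any $e$ and any $\kappa$ in the open alcove. Take $e\ge2\ell$, not divisible by $p$, and take $\kappa$ with no two entries differing by $\pm1$ modulo $e$. Enlarge $k$ to contain $\xi$.

After adding a large multiple of $(1,\dots,1)$, both $x\kappa$ and $y\kappa$ lie in some $\Lambda_n$. By Theorem 2, the multiplicity is a regular decomposition number of the generalised blob algebra. By [BCH, Corollary B], this number is ${}^ph_{y,x}(1)$. $\square$

For example, take $\ell=2$. Then $[M(\lambda):L(s_1s_0s_1\cdot\lambda)]$ is $1$ in characteristic $0$, but $2$ in characteristic $2$.

## 5 On the Kazhdan–Lusztig category

Let $U_J=U_v(\mathfrak{sl}_\ell)\subset U$. Its finite dimensional weight modules are semisimple, since $v$ is not a root of unity. Let $\mathrm{KL}_\pm\subset\mathcal O_\pm$ consist of the modules on which $U_J$ acts locally finitely.

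The standard objects of these categories are the parabolic Verma modules $N_+(a)$ and $N_-(w_0a)$. Here $a$ is strictly decreasing and $w_0$ is the longest element of $S_\ell$.

Put $\kappa=(\ell-1,\dots,1,0)$ and $\Omega_n=\Lambda_{n+|\kappa|}(0)$. For every $e$, the set $\Omega_n$ is an ideal stable under $S_\ell$. Its strictly decreasing elements are the $\kappa+\nu$, where $\nu$ is a partition of $n$ with at most $\ell$ parts. Set $\mathrm{KL}(n)=\mathrm{KL}_-\cap\mathcal O_-(\Omega_n)$.

**Lemma 5.** *Let $\lambda=\lambda_\pm(a)$ be dominant for $U_J$. There is a complex with terms*
$$C_i=\bigoplus_{y\in S_\ell,\ l(y)=i}M(y\cdot\lambda)$$
*in which the component $M(y'\cdot\lambda)\to M(y\cdot\lambda)$ is non-zero exactly when $y'$ covers $y$. Every such complex resolves the parabolic Verma module of highest weight $\lambda$.*

*Proof:* Suppose $y'=s_\beta y$ covers $y$. By Proposition 1, $M(y\cdot\lambda)$ has a singular vector of weight $y'\cdot\lambda$ at the generic point of $\pi_\beta=0$. By semicontinuity it has one over $k$. By Lemma 2, all the $M(y\cdot\lambda)$ are then well defined submodules of $M(\lambda)$. The inclusions, with the signs of [BGG], form a complex.

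Any such complex is induced from a complex of Verma modules for $U_J$, so we may work with $U_J$. Fix a simple reflection $s_i$, and filter the complex by the length of the shorter element of $\{y,s_iy\}$. The graded pieces are sums of inclusions $M(s_iy\cdot\lambda)\to M(y\cdot\lambda)$. By Lemma 2, each is given by a power of $F_i$, so $F_i$ is locally nilpotent on its cokernel.

Hence every $F_i$ is locally nilpotent on the homology, which is therefore finite dimensional. Its only possible composition factor is $L(\lambda)$. This occurs once in $C_0$ and in no other $C_i$. $\square$

**Proposition 5.** *There is an exact anti-equivalence between the modules filtered by the $N_+(\kappa+\nu)$ and the modules filtered by the $N_-(w_0(\kappa+\nu))$, matching these standard objects.*

*Proof:* The functor $D$ for $\Omega_n$ extends to bounded derived categories. It takes the complex of Lemma 5 for $\lambda_+(a)$ to a complex of the same kind for $\lambda_-(w_0a)$. So it takes $N_+(a)$ to $N_-(w_0a)$, up to a shift by $l(w_0)$ which is the same for all $a$. Now pass to extension closures. $\square$

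**Theorem 3.** *Let $k$ be algebraically closed, and let $q^2\in k$ have order $e$, where $e>\ell$ or $e=1$. There is an equivalence of highest weight categories*
$$S_q(\ell,n)\text{-mod}\ \simeq\ \mathrm{KL}(n)$$
*between modules for the $q$-Schur algebra and $U$-modules of level $-e-\ell$. It takes the Weyl module labelled by $\nu$ to $N_-(w_0(\kappa+\nu))$. For $e=1$, the left hand side is the category of polynomial representations of $GL_\ell$ over $k$ of degree $n$.*

*Proof:* First let $e>\ell$, so that $\kappa$ lies in the open alcove. Let $\bar P$ be the largest quotient of $P$ in $\mathrm{KL}_+$. It is projective there. By Proposition 3, its indecomposable summands are the projective covers of the $L_+(\kappa+\nu)$.

Proposition 5 takes $\bar P$ to a full tilting object of $\mathrm{KL}(n)$. So the quotient $\bar b=\mathrm{End}(\bar P)$ of $b_n$ is a Ringel dual of $\mathrm{KL}(n)$. Its standard modules are the $\mathrm{Hom}(P,N_+(\kappa+\nu))$.

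By Lemma 5, the character of such a module under the $X_j$ is an alternating sum over paths from $\kappa$ to the points $y(\kappa+\nu)$, $y\in S_\ell$. Reflecting the part of a path after it first meets a wall $a_i=a_j$ does not change its eigenvalues in $k$. So only the paths that avoid these walls contribute, and they correspond to the standard tableaux of shape $\nu$.

This has two consequences. First, if $f^\nu$ is the number of such tableaux, BGG reciprocity gives $\dim\bar b=\sum_\nu(f^\nu)^2$. Second, $X_1$ has the single eigenvalue $\xi^{\ell-1}$ on every standard module. As $X_1$ is semisimple, it is a scalar in $\bar b$. So $\bar b$ is a quotient of the Hecke algebra of $S_n$.

Each $S^a$ restricts to a permutation module with at most $\ell$ blocks. So the $q$-antisymmetriser on $\ell+1$ strands vanishes in $b_n^R$, and hence in $\bar b$. The quotient of the Hecke algebra by this element is $\mathrm{End}_{S_q(\ell,n)}((k^\ell)^{\otimes n})$, and it has dimension $\sum_\nu(f^\nu)^2$ [DPS, Hä]. It therefore equals $\bar b$.

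Since $e>\ell$, each exterior power of $k^\ell$ is a summand of the corresponding tensor power. So $(k^\ell)^{\otimes n}$ is a full tilting module [Do, §3.3], and $\bar b$ is also a Ringel dual of $S_q(\ell,n)$. The two quasihereditary structures on $\bar b$ agree by [Co]. The labels agree because the characters found above are those of the Specht modules. This proves the case $e>\ell$.

Now let $e=1$. Choose $e'>\ell$ not divisible by $p$, and choose $q'$ with $q'^2$ of order $e'$. Put $n'=(e'-1)|\kappa|+e'n$. Tensoring the quantum Frobenius twist with the Steinberg module is an equivalence from the polynomial $GL_\ell$-modules of degree $n$ to a Serre subcategory of $S_{q'}(\ell,n')$-mod. This subcategory is generated by the simple modules $L((e'-1)\kappa+e'\nu)$. This is the quantum form of [An, Theorem 3.1], whose proof uses only the tensor product theorem and the projectivity of the Steinberg module for the Frobenius kernel; for these see [Do, Ch. 3].

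By the first case, this subcategory is equivalent to the one generated by the $L_-(e'w_0(\kappa+\nu))$ at level $-e'-\ell$. Corollary 2, applied to $a\mapsto e'a$, identifies the latter with $\mathrm{KL}(n)$ at level $-1-\ell$. $\square$

**Example 2.** Take $\ell=n=2$ and $e=1$. The parabolic Verma module for $U_v(\widehat{\mathfrak{sl}}_2)$ of level $-3$, induced from the three dimensional module, is reducible exactly when $p=2$. The same is true of the Weyl module of highest weight $(2,0)$ for $GL_2$.

## 6 Discussion

Theorem 2 answers the question of [MR] in the form its authors expected. The dual blob algebra is Morita equivalent to a quotient of $\mathbb 1\dot U\mathbb 1$. The alcove geometry of $b_n$ is the linkage principle for $U$, and the standard $b_n$-modules come from Verma modules. This holds in characteristic $p$ as well, with $v$ still generic.

Several things have not been proved here.

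- The identification of $\mathcal B_n$ is up to Morita equivalence. The double centraliser property is on $\mathbb 1T$, and we give no action of $\dot U$ on $V^{\otimes2n}$ by explicit matrices.
- Theorem 3 omits the orders $2\le e\le\ell$. Its equivalences are of highest weight categories only, whereas that of [KL] is monoidal.
- The inclusion of the Hecke algebra in Section 4 is special to type $A$. It is natural to ask whether Theorem 3, with $e=1$, extends to other reductive groups.
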